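\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption A}
\def\R{\mathbb R}
\def\Q{\mathcal Q}
\def\ep{\varepsilon}
\def\ap{\mathrm{ap}}
\def\loc{\mathrm{loc}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\title[Modified scattering in the full critical range]{Modified scattering for inhomogeneous nonlinear Schr\"odinger equations with large data in the full critical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the final state problem for the Schr\"odinger equation with the long-range nonlinearity $\lambda|x|^{-\beta}|u|^\alpha u$, $\alpha d/2+\beta=1$, for all $d\ge1$ and $0\le\beta<1$. In the defocusing case we construct solutions with prescribed logarithmically corrected asymptotics for data of arbitrary size. For $d\ge4$ every $H^2$ profile is admissible, and this covers the standard nonlinearity $|u|^{2/d}u$. For $d\le3$ we treat large data for both signs. For $\alpha\le1$ and small amplitudes we show that any positive Sobolev regularity suffices, while $L^2$ does not. Uniqueness is obtained in the scaling-subcritical regime.
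\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and problems}
This paper concerns the equation
\begin{equation}\label{INLS}
i\partial_tu+\Delta u=\lambda|x|^{-\beta}|u|^\alpha u,\qquad (t,x)\in\R\times\R^d,
\end{equation}
on the borderline between short-range and long-range scattering. We assume throughout that
\[
d\ge1,\qquad 0\le\beta<1,\qquad \frac{\alpha d}2+\beta=1,\qquad\lambda\in\R\setminus\{0\}.
\]
Given $\varphi\in L^2$, put $V=|x|^{-\beta}|\varphi|^\alpha$ and
\[
u_{\ap}(t,x)=\frac1{(2it)^{d/2}}\varphi\Big(\frac x{2t}\Big)\exp\Big(i\frac{|x|^2}{4t}-i\frac\lambda2V\Big(\frac x{2t}\Big)\log t\Big).
\]
The final state problem asks for a solution such that, for some $\theta>0$,
\begin{equation}\label{rate}
\|u(t)-u_{\ap}(t)\|_{L^2}\lesssim t^{-\theta},\qquad t\ge1.
\end{equation}

For $\beta=0$, $d\le3$ and small $\|\varphi\|_{L^\infty}$, it was solved by Ozawa \cite{Oz} and Ginibre--Ozawa \cite{GO}, and with less regularity by Hayashi--Naumkin \cite{HN}. Kawamoto--Mizutani \cite{KM} removed the smallness for $d=1$ and $\lambda>0$. Shen--Wu \cite{SW} recently removed it for $d\le3$, both signs, and $\varphi\in H^\delta$ with $\delta>d/2$. In higher dimensions, the results on modified scattering that we know of impose non-vanishing conditions: see \cite{CN,HLN} for the Cauchy problem, and \cite{SW0} for small analytic final data and powers below $2/d$.

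The case $\beta>0$ was treated by Aoki--Inui--Miyazaki--Mizutani--Uriya \cite{A}. Their main theorem requires $\|V\|_{L^\infty}$ to be small and $\varphi\in H^\delta$ with $1/\alpha<\delta<1+\alpha$. Here $1/\alpha$ is the scaling-critical index and $1+\alpha$ is the smoothness of the nonlinearity. This forces $\alpha>(\sqrt5-1)/2$, so that $d\le3$, and $\beta<1/13$ when $d=3$.

We go below the critical index by giving up the contraction argument. Our results are the following.
\begin{itemize}
\item Existence for large data when $\lambda>0$, for all $d$ and $\beta$ (Theorem \ref{T1}).
\item Existence for large data and both signs when $d\le3$, for all $\beta$, with uniqueness in the range of \cite{A} (Theorem \ref{T2}).
\item For $\alpha\le1$ and small $V$, existence in every $H^\delta$ with $\delta>0$, and non-existence for $\delta=0$ (Theorem \ref{T3}).
\end{itemize}

\subsection{Notation}
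\begin{itemize}
\item $\|\cdot\|$ is the $L^2(\R^d)$-norm, and $L^{q,r}$ is the Lorentz space.
\item $b=\beta/\alpha$ and $f=|x|^{-b}\varphi$. Thus $b+d/2=1/\alpha$ and $V=|f|^\alpha$.
\item $D_yg=g(\cdot+y)-g$ and $D_y^2g=g(\cdot+y)+g(\cdot-y)-2g$.
\item Constants $C,c>0$ may depend on $\varphi$ and may change between lines.
\item A \emph{solution} of \eqref{INLS} is a function in $C(\R;L^2)\cap L^p_{\loc}(\R;L^{q,2})$ satisfying Duhamel's formula, where $(p,q)$ is the admissible pair $p=2(\alpha+2)$, $q=d(\alpha+2)/(d-\beta)$.
\end{itemize}

\subsection{Main results}
The first theorem uses the following condition, which allows $V$ to be unbounded.

\begin{assumption}
There are $\delta,\gamma>1$ such that $\varphi\in H^\delta$ and $V^\gamma(|\nabla\varphi|+\beta|x|^{-1}|\varphi|)\in L^2$.
\end{assumption}

\begin{theorem}\label{T1}
Let $d\ge1$, $0\le\beta<1$ and $\lambda>0$. For every $\varphi$ satisfying Assumption A, there is a solution of \eqref{INLS} satisfying \eqref{rate} with $\theta=1/4$.

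In particular, if $d>2+2\beta$, this holds for every $\varphi\in H^\delta$ with $\delta>2/(1+\alpha)$. If $d\ge4$, it holds for every $\beta$ and every $\varphi\in H^2$.
\end{theorem}

\begin{remark}\label{RA}
To see the second assertion, assume $\delta<d/2$, as we may. Sobolev's and H\"older's inequalities give
\[
V\in L^{\frac d{1-\alpha\delta},\infty},\qquad|\nabla\varphi|+|x|^{-1}|\varphi|\in L^{\frac{2d}{d-2\delta+2},2},
\]
so Assumption A holds with $\gamma=(\delta-1)/(1-\alpha\delta)>1$.

If $V$ is bounded, then $|\varphi|\lesssim|x|^b$, and therefore
\begin{equation}\label{auto}
|x|^{-a}\varphi\in L^2\quad\text{for }0\le a<1/\alpha.
\end{equation}
So Assumption A also holds if $\alpha<1$, $V\in L^\infty$ and $\varphi\in H^\delta$ with $\delta>1$. For Schwartz data it holds if $d=2,3$ and $\varphi(0)=0$, or if $d=1$ and $\varphi(0)=\varphi'(0)=0$.
\end{remark}

\begin{theorem}\label{T2}
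Let $d\le3$ and $0\le\beta<1$, let $\lambda$ have either sign, and let $\varphi\in H^\delta$.
\begin{itemize}
\item[(i)] Assume $\delta>d/2$ if $\alpha\le1$, and $\delta>1/\alpha$ if $\alpha>1$. If $\beta>0$, assume also that $V(x)\to0$ as $x\to0$. Then there is a solution satisfying \eqref{rate} with some $\theta>d/4$.
\item[(ii)] If $1/\alpha<2\theta<\delta<\min\{2,1+\alpha\}$ and $\beta|x|^{-\delta}\varphi\in L^2$, then exactly one solution satisfies \eqref{rate}.
\end{itemize}
\end{theorem}

The hypotheses of \cite[Theorem 1.1]{A} imply those of (ii), by Hardy's inequality. Thus the modified wave operator of \cite{A} exists with no smallness condition. The case $\beta=0$ of Theorem \ref{T2} is due to \cite{SW}.

\begin{theorem}\label{T3}
Let $\alpha\le1$, which is automatic for $d\ge2$, and let $\lambda$ have either sign.
\begin{itemize}
\item[(i)] If $0<2\theta<\delta\le1$, $\varphi\in H^\delta$ and $\alpha|\lambda|\|V\|_{L^\infty}<\delta$, then there is a solution satisfying \eqref{rate}.
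\item[(ii)] There are $\varphi\in C_c(\R^d\setminus\{0\})$, with $\|V\|_{L^\infty}$ arbitrarily small, for which no solution satisfies $\|u(t)-u_{\ap}(t)\|\to0$.
\end{itemize}
\end{theorem}

Part (ii) concerns a prescribed profile. For the failure of fixed-profile asymptotics in the one-dimensional cubic Cauchy problem, see Chen \cite{Ch}.

\begin{remark}[Inverse-square potential]
Our solutions can be taken radial when $\varphi$ is radial. By \cite[Section 4]{A}, multiplication by $|x|^{(m-2)/2}$ turns radial solutions of
\[
i\partial_t\tilde u+\Delta\tilde u+\tfrac{(m-2)^2}{4|x|^2}\tilde u=\tilde\lambda|\tilde u|^{2/m}\tilde u\quad\text{on }\R^m
\]
into radial solutions of \eqref{INLS} with $(d,\alpha,\beta)=(2,2/m,1-2/m)$, and conversely. For $\tilde\lambda>0$, Theorem \ref{T1} therefore gives modified scattering for all radial Schwartz profiles and all $m\ge3$. For this nonlinearity, \cite{A} covers $m=3$ and small data.
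\end{remark}

\begin{remark}[What remains open]
One would like existence for every Schwartz function $\varphi$ and all $d,\beta,\lambda$. Theorem \ref{T1} proves this when $\lambda>0$ and $d>2+2\beta$. We do not treat large focusing data for $d\ge4$. Nor do we treat $\varphi(0)\ne0$ when $\beta>0$ and either $\lambda<0$ or $d\le2+2\beta$. Uniqueness is claimed only in Theorem \ref{T2}(ii).
\end{remark}

\subsection{Strategy of the proof}
We solve Cauchy problems from times tending to infinity, prove uniform bounds, and pass to a weak limit. Nakanishi \cite{Na} used such a scheme for short-range powers. Each theorem rests on a different uniform bound.

Theorem \ref{T1} uses a relative entropy, or modulated energy, in the spirit of \cite{Da,Br,AC}. Its potential part is a nonlinear counterpart of that of the quadratic energy in \cite{KM}. By convexity, no pointwise control of the solution is needed. The method does require a smooth phase, while $V$ may be rough and unbounded. The main new step is to smooth each dyadic level of $V$ at its own length scale (Lemma \ref{LW}).

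Theorem \ref{T3}(i) uses a version for powers of the Cazenave--Haraux inequality \cite{CH}. Theorem \ref{T2} combines this inequality near the origin with the method of Shen--Wu \cite{SW} away from it. The two regions are separated by a Strichartz estimate which needs no information about the equation near the origin.

\subsection{Organization of the paper}
Section \ref{S2} contains the reductions. Sections \ref{S3}, \ref{S4} and \ref{S5} prove the three theorems. Two approximation lemmas are proved in Sections \ref{S6} and \ref{S7}, and the exterior Strichartz estimate in Appendix \ref{App}.

\section{Preliminary materials}\label{S2}
Every datum in $L^2$ generates a unique solution of \eqref{INLS}. Its mass is conserved, and its $L^p(I;L^{q,2})$-norm is bounded in terms of $|I|$ and the mass (\cite{Ts,Gu}, \cite[Proposition B.1]{A}). We use the Strichartz estimates \cite{KT}, also in Lorentz spaces, and H\"older's inequality in the form
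\begin{equation}\label{Hol}
\big\||x|^{-\beta}|g|^\alpha h\big\|_{L^{p'}(I;L^{q',2})}\lesssim|I|^{1/2}\|g\|^\alpha_{L^p(I;L^{q,2})}\|h\|_{L^p(I;L^{q,2})}.
\end{equation}

Multiplying $u$ by a constant, we may assume $\lambda=2\kappa$ with $\kappa=\pm1$. Set $N(v)=\kappa|x|^{-\beta}|v|^\alpha v$. The pseudo-conformal transform
\[
u(t,x)=(2it)^{-d/2}e^{i|x|^2/4t}\,\overline v\big(\tfrac1{4t},\tfrac x{2t}\big)
\]
preserves the Strichartz classes and turns \eqref{INLS} into
\begin{equation}\label{v}
i\partial_sv+\Delta v=s^{-1}N(v),\qquad s=1/(4t)>0.
\end{equation}
After renaming $\overline\varphi$ as $\varphi$, the profile becomes $w(s)=\varphi e^{-i\kappa V\log4s}$. It solves $i\partial_sw=s^{-1}N(w)$, and \eqref{rate} reads $\|v(s)-w(s)\|\lesssim s^\theta$. Below, $s$ is small and $\ell=\log(1/s)$.

\begin{lemma}\label{Lc}
Suppose that $s_k\to0$ and that solutions $v_k$ of \eqref{v} satisfy $\|v_k(s)-w(s)\|\le Cs^\theta$ for $s_k\le s\le s_0$, with $C$ and $s_0$ independent of $k$. Then some solution of \eqref{INLS} satisfies \eqref{rate}.
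\end{lemma}

\begin{proof}
The corresponding solutions $u_k$ have bounded mass. On each compact interval $I$ they are bounded in $L^pL^{q,2}$. Hence $N(u_k)$ is bounded in $L^{p/(\alpha+1)}L^{q',2}$, and $u_k$ is equicontinuous in $H^{-2}$. Along a subsequence, $u_k(t)\rightharpoonup u(t)$ in $L^2$ for all $t$.

The local smoothing estimate $e^{it\Delta}:L^2\to L^2(I;H^{1/2}_{\loc})$ \cite{CS} and the Christ--Kiselev lemma \cite{CK}, which applies as $p'<2$, bound $u_k$ in $L^2(I;H^{1/2}_{\loc})$. So $u_k\to u$ in $L^2_{\loc}(\R^{1+d})$, and $N(u_k)\rightharpoonup N(u)$. Thus $u\in L^p_{\loc}L^{q,2}$ satisfies Duhamel's formula, and $u\in C(\R;L^2)$ by the Strichartz estimates. Weak lower semicontinuity of the norm gives \eqref{rate}.
\end{proof}

Fix a radial mollifier $\phi\ge0$ supported in the unit ball, and put $\phi_r=r^{-d}\phi(\cdot/r)$. If $\beta>0$, let $0\le\chi\le1$ be smooth and radial, with $\chi=0$ for $|x|\le1$ and $\chi=1$ for $|x|\ge2$. If $\beta=0$, let $\chi\equiv1$. For a fixed $M\ge12$ define
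\[
J_rg=\chi\big(\tfrac x{Mr}\big)\,\phi_r*g,\qquad\tilde w(s)=J_{\sqrt s}\,w(s),\qquad e=i\partial_s\tilde w+\Delta\tilde w-s^{-1}N(\tilde w).
\]
Since $|w|^\alpha=|x|^\beta V$, we have $|x|^{-\beta}|\tilde w|^\alpha\le(1+1/M)^\beta\|V\|_{L^\infty}$. The next lemma is proved in Section \ref{S6}.

\begin{lemma}\label{Lp}
Let $V\in L^\infty$, $\varphi\in H^\delta$ and $\beta|x|^{-\delta}\varphi\in L^2$. Then
\[
\|\tilde w(s)-w(s)\|+s\|e(s)\|\lesssim\ell^2s^{\nu/2}
\]
holds {\rm(a)} with $\nu=\delta$, if $0<\delta<\min\{2,1+\alpha\}$, and {\rm(b)} with some $\nu>3/2$, if $d=3$ and $3/2<\delta<2$.
\end{lemma}

\begin{lemma}\label{LCH}
Let $\alpha\le1$ and $V\in L^\infty$, let $v$ solve \eqref{v}, and put $z=v-\tilde w$. Then
\begin{equation}\label{CH}
\big|\Im\big((N(v)-N(\tilde w))\overline z\big)\big|\le\alpha|x|^{-\beta}|\tilde w|^\alpha|z|^2.
\end{equation}
Consequently, with $\mu=\alpha(1+1/M)^\beta\|V\|_{L^\infty}$ and $s'\le s$,
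\begin{equation}\label{Gr}
\|z(s)\|\le(s/s')^\mu\|z(s')\|+\int_{s'}^s(s/\sigma)^\mu\|e(\sigma)\|\,d\sigma.
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{CH} equals $|x|^{-\beta}\big||v|^\alpha-|\tilde w|^\alpha\big|\,|\Im(v\overline{\tilde w})|$. With $m=\min\{|v|,|\tilde w|\}$, the last two factors are at most $\alpha m^{\alpha-1}|z|$ and $m|z|$. This gives \eqref{CH}. The identity
\[
\frac d{ds}\|z\|^2=2\Im\int\big(s^{-1}(N(v)-N(\tilde w))-e\big)\overline z\,dx
\]
follows by mollification, using \eqref{Hol}. Gronwall's inequality gives \eqref{Gr}.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}
If $\alpha\ge1$, then $d\le2$ and we can apply Theorem \ref{T2}(i), whose proof is independent of this section. Indeed, if also $\beta>0$, then $d=1$ and $b\le1/2$. Assumption A then forces $\varphi(0)=0$, so $|\varphi|\lesssim|x|^{1/2+c}$ and $V\to0$ at the origin.

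From now on $\kappa=1$ and $\alpha<1$. Put
\[
n=\frac2\alpha=d+2b>2,\qquad\omega=|x|^{2b},\qquad\rho_0=|\varphi|^2=\omega V^n,\qquad F(\rho)=\frac n{n+1}|x|^{-\beta}\rho^{1+1/n}.
\]
Thus $F'(\rho_0)=V$. For $\rho\ge0$ and real $X$, define
\begin{gather*}
\mathcal P(\rho)=F(\rho)-F(\rho_0)-V(\rho-\rho_0)\ge0,\qquad P(\rho)=\int\mathcal P(\rho)\,dx,\\
\Q(X)=\int\omega\,(V+|X|)^{n-1}X^2\,dx.
\end{gather*}
The functional $\Q$ is monotone in $|X|$, and $\Q(V)<\infty$. It satisfies $\Q(\ep X)\le\ep^2\Q(X)$ for $0\le\ep\le1$, and $\Q(X_1+\dots+X_m)\le m^{n+1}\sum\Q(X_i)$.

The Legendre transform of $F$ is $F^*(Y)=\omega Y_+^{n+1}/(n+1)$. Hence
\[
X(\rho-\rho_0)-\mathcal P(\rho)\le F^*(V+X)-F^*(V)-X\rho_0,
\]
and Taylor's formula gives
\begin{equation}\label{Young}
\int|X||\rho-\rho_0|\,dx\le P(\rho)+C\Q(X).
\end{equation}
Moreover $\mathcal P(\omega Y^n)=n\omega\int_V^Y(y-V)y^{n-1}dy$ for $Y\ge0$, so
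\begin{equation}\label{PQ}
P(\rho)\sim\Q(F'(\rho)-V).
\end{equation}
The key lemma, proved in Section \ref{S7}, is the following.

\begin{lemma}\label{LW}
There is $c_0>0$ with the following property. For each small $\tau>0$ there is a smooth real function $W_\tau$, bounded with all its derivatives and vanishing near the origin if $\beta>0$, such that
\begin{equation}\label{W1}
\Q(W_\tau-V)\lesssim\tau^{1+c_0}.
\end{equation}
Moreover, the quantities
\[
\Lambda_1=\tau\big(|\nabla^2W_\tau|+\beta|x|^{-1}|\nabla W_\tau|\big),\qquad\Lambda_2=\tau|\nabla W_\tau|^2+\tau^3|\nabla^3W_\tau|^2
\]
satisfy
\begin{equation}\label{W2}
\|\Lambda_1\|_{L^\infty}\lesssim|\log\tau|^C,\qquad\Q(V\Lambda_1)+\Q(\Lambda_2)+\int\Lambda_2\rho_0\,dx\lesssim|\log\tau|^C\tau.
\end{equation}
\end{lemma}

Fix $\eta>0$ with $(1-\eta)(1+c_0)>1+\eta$, and let $\tau=\tau(s)=s^{1-\eta}$. Take a smooth dyadic partition of unity $\sum_k\varpi(2^ks)=1$ and set
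\[
W(s)=\sum_k\varpi(2^ks)W_{\tau(2^{-k})},\qquad S=W\log4s,\qquad U=\nabla S,\qquad Y=s\partial_sS.
\]
The coefficients of the $W_{\tau(2^{-k})}$ in $(s\partial_s)^jW$, $j\ge1$, are bounded and sum to zero. Hence
\begin{equation}\label{Y}
\Q(W-V)+\Q(Y-V)+\Q(s\partial_sY)\lesssim s^{1+\eta},
\end{equation}
and \eqref{W2} holds with $S$ or $Y$ in place of $W_\tau$.

Let $v$ solve \eqref{v} with data in $\Sigma=\{g\in H^1:xg\in L^2\}$. Put $\rho=|v|^2$, $j=\Im(\overline v\nabla v)$ and $\psi=e^{iS}v$. It is known that $v\in C((0,\infty);\Sigma)$ and that the pseudo-conformal law
\begin{equation}\label{PC}
\frac d{ds}\Big(\|\nabla v\|^2+\frac1s\int F(\rho)\Big)=-\frac1{s^2}\int F(\rho)
\end{equation}
holds. See \cite{GS} and \cite[Section 4]{Di}, and \cite[Section 7.2]{Ca} for $\beta=0$.

\begin{proposition}\label{PE}
Let $\mathcal E=1+\|\nabla\psi\|^2+P(\rho)/s$. There is $s_0>0$ such that $\mathcal E(s)\lesssim\mathcal E(s')$ for $0<s'\le s\le s_0$, uniformly in $v$. Moreover,
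\begin{equation}\label{Uv}
\|\nabla v\|+\|Uv\|+\tau\|v\nabla\Delta S\|\lesssim\ell^C\mathcal E^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{Young} and \eqref{W2}, $\int\Lambda_2\rho\le\int\Lambda_2\rho_0+P(\rho)+C\Q(\Lambda_2)\lesssim\ell^C\tau\mathcal E$. This gives \eqref{Uv}. Define the modulated energy
\[
E=\|\nabla\psi\|^2+\frac1s\int\big(F(\rho)-F(\rho_0)-Y(\rho-\rho_0)\big).
\]
By \eqref{Young} with $X=2(Y-V)$ and by \eqref{Y}, we have $E+C\sim\mathcal E$ for a suitable constant $C$.

\emph{Step 1: the derivative of $E$.} We have $\|\nabla\psi\|^2=\|\nabla v\|^2+2\int U\cdot j+\int|U|^2\rho$. Put $a=\frac\alpha2\Delta S+\beta|x|^{-2}x\cdot U$. The local conservation laws of mass and momentum give
\begin{align*}
\frac d{ds}\int Y\rho&=\int\rho\,\partial_sY+2\int\nabla Y\cdot j,\\
\frac d{ds}\int|U|^2\rho&=\frac2s\int\rho\,U\cdot\nabla Y+4\int\nabla^2S(U,j),\\
2\frac d{ds}\int U\cdot j&=\frac2s\int\nabla Y\cdot j+4\Re\int\nabla^2S(\nabla v,\nabla\overline v)+\int\nabla\Delta S\cdot\nabla\rho+\frac2s\int aF(\rho).
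\end{align*}
These identities are justified by mollifying $v$, since $N(v)$ is square integrable on the support of $U$. When we combine them with \eqref{PC}, the terms $\int\nabla Y\cdot j$ cancel and we get
\begin{equation}\label{dE}
\begin{aligned}
E'={}&\frac1{s^2}\Big(-P(\rho)+\int(Y-V-s\partial_sY)(\rho-\rho_0)\Big)+\frac2s\mathcal G(\rho)\\
&+4\Re\int\nabla^2S(e^{-iS}\nabla\psi,\nabla\overline v)+\int\nabla\Delta S\cdot\nabla\rho,
\end{aligned}
\end{equation}
where $\mathcal G(\rho)=\int(aF(\rho)+\rho\,U\cdot\nabla Y)$. The first term is at most $Cs^{-1+\eta}$, by \eqref{Young} and \eqref{Y}. The second line is $O(\ell^C\tau^{-1}\mathcal E)$, by \eqref{W2}, \eqref{Uv} and $|\nabla\rho|\le2|v||\nabla\psi|$.

\emph{Step 2: the term $\mathcal G$.} Put $\mathcal R=aV+U\cdot\nabla Y$. For any density $\varrho\ge0$ with $P(\varrho)<\infty$,
\[
\mathcal G(\varrho)-\mathcal G(\rho_0)=\int a\,\mathcal P(\varrho)+\int\mathcal R(\varrho-\rho_0).
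\]
By \eqref{W2}, $|a|\lesssim\ell^C/\tau$ and $\Q(\tau\mathcal R)\lesssim\ell^C\tau$. Hence $\Q(\sqrt{s\tau}\,\mathcal R)\lesssim\ell^Cs$, and \eqref{Young} with $X=\sqrt{s\tau}\,\mathcal R$ gives
\begin{equation}\label{G}
|\mathcal G(\varrho)-\mathcal G(\rho_0)|\lesssim\ell^Cs^{\eta/2}\big(1+P(\varrho)/s\big).
\end{equation}

Take first $\varrho=\omega Y_+^n$. Then $P(\varrho)\lesssim s$ by \eqref{PQ} and \eqref{Y}. Since $a=(n\omega)^{-1}\nabla\cdot(\omega U)$,
\[
\mathcal G(\varrho)=\frac1{n+1}\int\nabla\cdot(\omega Y_+^{n+1}U)=0,
\]
the vector field and its divergence being integrable. So $|\mathcal G(\rho_0)|\lesssim\ell^Cs^{\eta/2}$. Taking next $\varrho=\rho$ in \eqref{G} gives $|\mathcal G(\rho)|\lesssim\ell^Cs^{\eta/2}\mathcal E$.

Altogether $E'\lesssim\ell^Cs^{-1+\eta/2}(E+C)$. The coefficient is integrable at $s=0$, so Gronwall's inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
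Let $s_k\to0$. Choose $\varphi_k\in C_c^\infty$ so close to $\varphi$ in $H^1$ that $\|\varphi_k-\varphi\|_{H^1}+P(|\varphi_k|^2)\le s_k$. Let $v=v_k$ be the solution with $\psi(s_k)=\varphi_k$. By Proposition \ref{PE}, $\mathcal E\lesssim1$ on $[s_k,s_0]$, uniformly in $k$.

It follows that $\int V\rho\lesssim1$, by \eqref{Young}. Also $X=F'(\rho)-Y$ satisfies $\Q(X)\lesssim s$, by \eqref{PQ} and \eqref{Y}. We have $i\partial_s\psi=-e^{iS}\Delta v+s^{-1}X\psi$, and $\|\psi\|$ is constant. Therefore
\begin{align*}
\frac d{ds}\|\psi-\varphi\|^2=-2\Re\langle\partial_s\psi,\varphi\rangle
&\le2\|\nabla v\|\,\|\nabla(e^{-iS}\varphi)\|+\frac2s\int|X||\varphi||\psi|\\
&\lesssim\ell^C+\frac1s\Q(X)^{1/2}\Big(\int V\rho\Big)^{1/2}\lesssim s^{-1/2}.
\end{align*}
Finally,
\[
\|e^{-iS}\varphi-w\|^2\lesssim\ell\int|W-V|\rho_0\lesssim\ell\,\Q(W-V)^{1/2}\Q(V)^{1/2}\lesssim s^{1/2}.
\]
Thus $\|v_k-w\|\lesssim s^{1/4}$ on $[s_k,s_0]$, and Lemma \ref{Lc} completes the proof.
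\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}
It is enough to treat two cases.
\begin{itemize}
\item[(I)] The hypotheses of (ii) hold. Then $V$ is bounded, and $V\to0$ at the origin if $\beta>0$; see \eqref{gj} below.
\item[(II)] The hypotheses of (i) hold, $\beta>0$ and $\alpha\le1$. We take $\delta$ close to $d/2$. By \eqref{auto}, Lemma \ref{Lp} applies with some $\nu>d/2$, and we fix $\theta\in(d/4,\nu/2)$.
\end{itemize}
The other cases of (i) fall under (I) after decreasing $\delta$. This is clear for $\beta=0$. If $\alpha>1$ and $\beta>0$, then $d=1$ and we may assume $\delta<1$. Then $|\varphi|\lesssim|x|^{\delta-1/2}$, so $|x|^{-\delta'}\varphi\in L^2$ for $0<\delta'<\delta$.

In both (I) and (II) we have $\|\tilde w-w\|+s\|e\|=o(s^\theta)$.

Put $f_s=|x|^{-b}w(s)$. It is H\"older continuous with constant $O(\ell^C)$ on $\{|x|\ge1/\ell\}$, and on all of $\R^d$ if $\beta=0$. If $\beta>0$, it is uniformly $o(1)$ on $\{|x|\lesssim1/\ell\}$. Hence, for every $L$, as $s\to0$,
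\begin{equation}\label{slow}
\sup_{|x-x'|\le L\sqrt s}|f_s(x)-f_s(x')|\to0,\qquad\big\||x|^{-b}(\tilde w-w)\big\|_{L^\infty}\to0.
\end{equation}
The differential of $N$ at $w$ is $h\mapsto Ah+B\overline h$, where $A=\kappa(1+\frac\alpha2)|f_s|^\alpha$ and $B=\frac{\kappa\alpha}2|f_s|^{\alpha-2}f_s^2$. The differential of $|z|^\alpha z$ is continuous and $O(|z|^\alpha)$. So for every $\ep>0$, small $s$, and $h=v_1-v_2$,
\begin{equation}\label{lin}
|N(v_1)-N(v_2)-Ah-B\overline h|\le\Big(\ep+C_\ep|x|^{-\beta}\sum_{i=1,2}|v_i-\tilde w|^\alpha\Big)|h|.
\end{equation}

Given $s_k\to0$, let $A_k(\sigma,y)$ and $B_k(\sigma,y)$ be the values of $A$ and $B$ at $(s_k\sigma,\sqrt{s_k}y)$. Put
\[
\mathcal L_kz=i\partial_\sigma z+\Delta z-\sigma^{-1}(A_kz+B_k\overline z).
\]
Time norms below are taken over $[1,K]$. The next lemma is a variant of the linear estimate in \cite[Section 3]{SW}, and its proof follows theirs. For constant coefficients the mechanism goes back to \cite{BV}.

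\begin{lemma}\label{LL}
There is $K>1$, depending only on $\theta$ and $\|V\|_{L^\infty}$, with the following property. If $z_k$ is bounded in $C([1,K];L^2)$, $\|z_k(1)\|\le1$ and $\mathcal L_kz_k\to0$ in $L^1H^{-2}$, then
\[
\limsup_{k\to\infty}\ 2\Im\int_1^K\!\!\int B_k\overline{z_k}^{\,2}\,dy\,\frac{d\sigma}\sigma\le K^\theta-1.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: an ODE.} Let $c_1=1+\alpha\|V\|_{L^\infty}$, $|c|\le c_1$ and $m\ge0$. Consider
\begin{equation}\label{ODE}
g_1'=mg_2,\qquad g_2'=-(m+c/\sigma)g_1.
\end{equation}
Fix $\ep\in(0,1)$ with $\ep(1+c_1)\le\theta/4$. There are three regimes.
\begin{itemize}
\item While $m\sigma\le\ep^2$, the logarithmic derivative of $|g_1|+\ep|g_2|$ is at most $\theta/(4\sigma)$.
\item While $\ep^2\le m\sigma\le2c_1$, that of $|(g_1,g_2)|$ is at most $c_1/\sigma$, which has a bounded integral there.
\item While $m\sigma\ge2c_1$, that of $(1+\frac c{m\sigma})|g_1|^2+|g_2|^2$ is at most $2c_1/(m\sigma^2)$, whose integral is at most $1$.
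\end{itemize}
So the propagator from $\sigma_1$ to $\sigma_2\ge\sigma_1$ has norm at most $C(\sigma_2/\sigma_1)^{\theta/4}$, uniformly in $m$ and $c$. Fix $K>1$ with $C\le K^{\theta/4}$.

\emph{Step 2: high frequencies.} We drop the index $k$. By \eqref{slow}, we may replace $A$ and $B$ by their mollifications in $y$ at unit scale. This changes them by $o(1)$ and makes their $y$-derivatives $o(1)$ in $L^\infty$.

Let $\Pi$ be a Fourier multiplier with even $C_c^\infty$ symbol, taking values in $[0,1]$ and equal to $1$ on $\{|\xi|\le\Xi\}$. Let $T=(1-\Pi^2)(-\Delta)^{-1}$. Then $T:H^{-2}\to L^2$ is bounded and $\|T\|_{L^2\to L^2}\le\Xi^{-2}$. Since $\partial_\sigma B$ is bounded, the equation gives
\[
\frac d{d\sigma}\int\frac{\overline B}\sigma\,z\,Tz\,dy=-2i\int\frac{\overline B}\sigma\,z\,(1-\Pi^2)z\,dy+O(\Xi^{-2})+o(1)
\]
in $L^1(1,K)$. The commutators $[\Pi,A]$ and $[\Pi,B]$ are $o(1)$ on $L^2$, so $\mathcal L\Pi z\to0$ in $L^1L^2$. Adding the mass identity for $\Pi z$ to the last formula, we obtain
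\begin{equation}\label{hi}
2\Im\int_1^K\!\!\int B\overline z^2\,dy\,\frac{d\sigma}\sigma=\|\Pi z(K)\|^2-\|\Pi z(1)\|^2+O(\Xi^{-2})+o(1).
\end{equation}

\emph{Step 3: low frequencies.} Write $-\Delta\Pi=m(D)\Pi$ with an even symbol $0\le m\in C_c^\infty$. Let $\eta_j=\eta(y/L-j)$, $j\in\mathbb Z^d$, where $\eta\in C_c^\infty$ is real and $\sum\eta_j^2=1$. From the kernel of $m(D)$ we get $\sum_j\|[m(D),\eta_j]g\|^2\lesssim_\Xi L^{-2}\|g\|^2$. So $g=\eta_j\Pi z$ solves
\[
i\partial_\sigma g=m(D)g+\sigma^{-1}\big(A(\sigma,Lj)g+B(\sigma,Lj)\overline g\big),
\]
up to errors of size $O_\Xi(L^{-1})+o(1)$ in $L^1\ell^2_jL^2$. Here we use the unmollified coefficients again.

Let $x_j=\sqrt{s_k}Lj$, and let $\vartheta(\sigma)=\vartheta(1)-\kappa V(x_j)\log\sigma$ be the argument of $w(s_k\sigma,x_j)$. Write $g=e^{i\vartheta}(g_1+ig_2)$ with $g_1,g_2$ real. On the Fourier side the frozen equation is then \eqref{ODE} with $c=\alpha\kappa V(x_j)$. Duhamel's formula and summation over $j$ give
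\[
\|\Pi z(K)\|\le K^{\theta/2}\|\Pi z(1)\|+O_\Xi(L^{-1})+o(1).
\]
Insert this into \eqref{hi}, and let $k$, $L$ and $\Xi$ tend to infinity in that order.
\end{proof}

The following estimate is proved in Appendix \ref{App}.

\begin{lemma}\label{Lext}
Let $d\le3$, $\beta>0$, $\alpha\le1$ and $R\ge2K$. If $z\in C([1,K];L^2)$ and $i\partial_\sigma z+\Delta z=G$ for $|y|>R$, then
\[
\|z\|_{L^{2+\alpha}([1,K]\times\{|y|>8R\})}\lesssim_K\|z\|_{L^\infty L^2}+\|1_{|y|>R}\,G\|_{L^1L^2+L^\infty L^{2/(1+\alpha)}}.
\]
\end{lemma}

\begin{proposition}\label{Pstep}
Let $s$ be small, and let $v$ solve \eqref{v} with $\|(v-\tilde w)(s)\|\le s^\theta$. Then $\|v-\tilde w\|\lesssim s^\theta$ on $[s,Ks]$, and $\|(v-\tilde w)(Ks)\|\le(Ks)^\theta$.
\end{proposition}

\begin{proof}
Take any $s_k\to0$ and corresponding solutions $v_k$. Put
\[
z_k(\sigma,y)=s_k^{d/4-\theta}(v_k-\tilde w)(s_k\sigma,\sqrt{s_k}y),\qquad F_k=\mathcal L_kz_k.
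\]
Then $\|z_k(1)\|\le1$. It suffices to show that $z_k$ is bounded in $L^\infty L^2$ and that $\limsup\|z_k(K)\|^2\le K^\theta$. We have
\begin{equation}\label{mass}
\|z_k(K)\|^2=\|z_k(1)\|^2+2\Im\int_1^K\!\!\int\big(\sigma^{-1}B_k\overline{z_k}^{\,2}+F_k\overline{z_k}\big)\,dy\,d\sigma.
\end{equation}
The rescaled residual $e_k$ tends to $0$ in $L^1L^2$. By \eqref{lin}, for every $\ep>0$ and large $k$,
\begin{equation}\label{Fk}
|F_k|\le\ep|z_k|+C_\ep s_k^{\alpha\theta-1/2}|y|^{-\beta}|z_k|^{1+\alpha}+|e_k|.
\end{equation}

\emph{Case (I).} Here $\alpha\theta>1/2$. Divide $[1,K]$ into finitely many short intervals. The Strichartz estimates, \eqref{Hol} and a continuity argument bound $z_k$ in $L^\infty L^2\cap L^pL^{q,2}$. So $F_k\to0$ in $L^1L^2+L^{p'}L^{q',2}\subset L^1H^{-2}$. Lemma \ref{LL} and \eqref{mass} give the claim.

\emph{Case (II).} Now $z_k$ is bounded in $L^\infty L^2$ by \eqref{Gr}. Let $R_k=s_k^{-1/2}/|\log s_k|$. For $|y|>R_k$,
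\[
s_k^{\alpha\theta-1/2}|y|^{-\beta}\le s_k^{\alpha(\theta-d/4)}|\log s_k|^\beta\to0.
\]
Hence $1_{|y|>R_k}F_k\to0$ in $L^1L^2+L^\infty L^{2/(1+\alpha)}\subset L^1H^{-2}$. By Lemma \ref{Lext}, $z_k$ is bounded in $L^{2+\alpha}$ on $\{|y|>8R_k\}$. So the integral of $|F_kz_k|$ over that region tends to zero.

On $\{|y|\le8R_k\}$, both $B_k$ and $|x|^{-\beta}|\tilde w|^\alpha$ are uniformly $o(1)$. There \eqref{CH} gives $|\Im(F_k\overline{z_k})|\le o(1)|z_k|^2+|e_k||z_k|$. Thus $F_k$ contributes $o(1)$ to \eqref{mass}.

Finally, apply Lemma \ref{LL} to $\chi(y/R_k)z_k$. This is allowed since $[\Delta,\chi(y/R_k)]z_k\to0$ in $L^\infty H^{-1}$. As $(1-\chi(y/R_k)^2)B_k=o(1)$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $s_0$ be small and $s_k=K^{-k}s_0$. Let $v_k$ solve \eqref{v} with $v_k(s_k)=\tilde w(s_k)$. Iterating Proposition \ref{Pstep} gives $\|v_k-w\|\lesssim s^\theta$ on $[s_k,s_0]$. Lemma \ref{Lc} yields existence.

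For uniqueness in case (I), suppose that two different solutions are both $w+O_{L^2}(s^\theta)$. Their difference $h$ satisfies $h(s)\ne0$ for all $s$. For any $s_k\to0$, the rescaled differences of the two solutions from $\tilde w$ are bounded in $L^pL^{q,2}$, as above. Put
\[
h_k=s_k^{d/4}\|h(s_k)\|^{-1}h(s_k\sigma,\sqrt{s_k}y).
\]
By \eqref{lin} and \eqref{Hol}, the argument of case (I) applies to $h_k$ and gives $\limsup\|h_k(K)\|^2\le K^\theta$. Hence $\|h(Ks)\|\le K^{3\theta/4}\|h(s)\|$ for all small $s$. It follows that $\|h(s)\|\le K^{3\theta j/4}\|h(K^{-j}s)\|\lesssim K^{-\theta j/4}\to0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}
\begin{proof}[Proof of {\rm(i)}]
Decreasing $\delta$ slightly, we may assume $\delta<1$. Then \eqref{auto} and Lemma \ref{Lp}(a) apply. Since $|\lambda|=2$, we can choose $M$ so that $\mu<\delta/2$, and we may assume $\theta>\mu$. Let $s_k\to0$, and let $v_k$ solve \eqref{v} with $v_k(s_k)=\tilde w(s_k)$. By \eqref{Gr},
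\[
\|(v_k-\tilde w)(s)\|\lesssim\int_0^s(s/\sigma)^\mu\sigma^{\theta-1}d\sigma\lesssim s^\theta\qquad(s\ge s_k).
\]
Now apply Lemma \ref{Lc}.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Fix $0<\ep_0\le1/2$. Put $\ep_k=2^{-k^2}\ep_0$, $4s_k=e^{-1/\ep_k}$ and $\xi_k=s_k^{-1/2}$, and define
\[
V_k=\ep_0+\sum_{1\le j\le k}\ep_j\cos(\xi_jx_1),\qquad0<V_\infty<2\ep_0.
\]
Let $\varphi=\eta_0\,(|x|^\beta V_\infty)^{1/\alpha}$, where $\eta_0\in C_c^\infty(\R^d\setminus\{0\})$, $0\le\eta_0\le1$, and $\eta_0=1$ on a ball $\Omega$.

Suppose that a solution satisfies $\|v(s)-w(s)\|\to0$. Take a non-zero $0\le\eta\in C_c^\infty((1,2)\times\Omega)$, and test the identity
\[
i\partial_s(v-w)+\Delta v=s^{-1}(N(v)-N(w))
\]
against $\Psi_k=\eta(s/s_k,x)\exp(-i\kappa V_{k-1}/\ep_k-i\xi_kx_1)$. Since $\alpha\le1$, we have $N(v)-N(w)\to0$ in $L^1(\Omega)$. Since $\xi_{k-1}/\ep_k=o(\xi_k)$, we have $s_k\Delta\Psi_k=-\Psi_k+o(1)$ uniformly. It follows that $s_k^{-1}\iint w\Psi_k\,dx\,ds\to0$.

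On the other hand, $\sum_{j>k}\ep_j=o(\ep_k)$. So, with $s=s_k\sigma$,
\[
w\Psi_k=\eta\varphi\,e^{-i\kappa V\log\sigma}\,e^{i\kappa\cos(\xi_kx_1)-i\xi_kx_1}+o(1).
\]
The same integral therefore converges to
\[
\frac{i\kappa}{2\pi}\int_0^{2\pi}\sin(\cos\vartheta)\cos\vartheta\,d\vartheta\cdot\iint\eta\varphi\,e^{-i\kappa V\log\sigma}\,dx\,d\sigma.
\]
The first integral is positive. The second has positive real part, because $0\le V\log\sigma<1$. This is a contradiction.
\end{proof}

\section{Proof of Lemma \ref{Lp}}\label{S6}
We have $w=|x|^b\Gamma_0(f)$ and $N(w)=\kappa|x|^b\Gamma_1(f)$, where $\Gamma_j(z)=|z|^{j\alpha}ze^{-i\kappa|z|^\alpha\log4s}$. Let $\Gamma$ be either function, and put $a=\min\{\alpha,1\}$. On bounded sets, $|\Gamma'|+|z|^{1-a}|\Gamma''|\lesssim\ell^2$. Separating the cases $|\zeta|\le|z|/2$ and $|\zeta|>|z|/2$, we obtain
\[
|\Gamma(z+\zeta)+\Gamma(z-\zeta)-2\Gamma(z)|\lesssim\ell^2\Theta(z,\zeta),\qquad\Theta(z,\zeta)=|\zeta|^2(|z|+|\zeta|)^{a-1}.
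\]

\emph{Step 1: a composition estimate.} Write $\|g\|_{B^\nu}=\|g\|+\sup_{|y|\le1}|y|^{-\nu}\|D_y^2g\|$ for the norm of $B^\nu_{2,\infty}$, $0<\nu<2$. We claim that for $\|g\|_{L^\infty}\lesssim1$,
\begin{equation}\label{comp}
\|\Gamma(g)\|_{B^\nu}\lesssim\ell^2\|g\|_{H^\delta}(1+\|g\|_{H^\delta})^\ep.
\end{equation}
Here $\ep=0$ and $\nu=\delta$ in case (a). In case (b), $\ep\in(0,\alpha/2]$ is arbitrary and $\nu=\frac32+\ep(\delta-\frac32)$.

For $\delta\le1$ this follows from the Lipschitz bound. For $\delta>1$, put $h=\phi_{|y|}*g$ and $\zeta=y\cdot\nabla h$, both of which are bounded. By Plancherel's theorem, $\|g-h\|+\|g(\cdot\pm y)-h\mp\zeta\|\lesssim|y|^\delta\|g\|_{H^\delta}$. So it remains to estimate $\|\Theta(h,\zeta)\|$.

In case (a) we have $\Theta\lesssim|\zeta|^\delta$, and we use the Gagliardo--Nirenberg inequality $\|\nabla g\|_{L^{2\delta}}^\delta\lesssim\|g\|_{L^\infty}^{\delta-1}\|g\|_{H^\delta}$.

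In case (b) we have
\[
\Theta^2\le|\zeta|^{3+\alpha}|h|^{\alpha-1}\lesssim\|\zeta\|_{L^\infty}^{2\ep}|\zeta|^3|h|^{\alpha-1},\qquad\|\zeta\|_{L^\infty}\lesssim|y|^{\delta-3/2}\|g\|_{H^\delta}.
\]
By rotation, it suffices to show that $\int|\partial_1h|^3|h|^{\alpha-1}\lesssim\|h\|^2_{H^\delta}$. Treating real and imaginary parts separately and using Fubini's theorem, we may take $h$ real and defined on $\R$. We use intervals of monotonicity, as in \cite{BM}.

On each component $I$ of $\{h'\ne0\}$ we have $\int_I|h'||h|^{\alpha-1}\lesssim\|h\|_{L^\infty}^\alpha\lesssim1$. Morrey's inequality bounds $\sup_I|h'|^2$ by a constant times the squared Slobodeckij norm of $h'$ in $H^{\delta-1}(I)$. This is uniform in $I$, because $h'$ vanishes at the endpoints of the short intervals. The intervals are disjoint, so summing over $I$ proves the claim.

\emph{Step 2: the weight.} Let $r=\sqrt s$ and $|y|\le r$. We claim that
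\begin{equation}\label{d2}
\|D_y^2w\|+\|D_y^2N(w)\|\lesssim\ell^2r^\nu,
\end{equation}
where the norms are taken over $\{|x|\ge Mr\}$ if $\beta>0$. For $\beta=0$ this is \eqref{comp}.

For $\beta>0$, cover $\R^d\setminus\{0\}$ by balls $B_j=B(x_j,R_j)$ with $R_j=\min\{1,|x_j|\}/10$, such that the balls $4B_j$ have bounded overlap. Let $g_j=\eta\,f(x_j+R_j\,\cdot)$, where $\eta\in C_c^\infty(B(0,3))$ equals $1$ on $B(0,2)$. Scaling the Slobodeckij norm on $4B_j$ gives
\begin{equation}\label{gj}
\|g_j\|_{H^\delta}\lesssim|x_j|^{-b}R_j^{\delta-d/2}c_j,\qquad\sum c_j^2\lesssim\|\varphi\|_{H^\delta}^2+\||x|^{-\delta}\varphi\|^2.
\end{equation}
This does not use $V\in L^\infty$. If $\delta>1/\alpha$, it gives $|f|\lesssim|x|^{\delta-1/\alpha}$ near the origin, as stated in Section \ref{S4}.

Every ball meeting $\{|x|\ge Mr\}$ has $R_j\ge r$. Smooth cutoffs are bounded multipliers on $B^\nu$. So \eqref{comp} and \eqref{gj} give, for such a ball,
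\[
\|D_y^2(|x|^b\Gamma(f))\|_{L^2(B_j)}\lesssim|x_j|^bR_j^{d/2-\nu}r^\nu\|\Gamma(g_j)\|_{B^\nu}\lesssim\ell^2r^\nu R_j^{\delta-\nu-b\ep}c_j.
\]
The exponent of $R_j$ is zero in case (a), and positive in case (b) if $\ep$ is small. This proves \eqref{d2}.

\emph{Step 3: conclusion.} We have
\[
se=(J_rN(w)-N(w))+(N(w)-N(\tilde w))+\tfrac i2(r\partial_rJ_r)w+r^2\Delta J_rw,
\]
and $|N(w)-N(\tilde w)|\lesssim|w-\tilde w|$. The kernels $\phi_r$, $r\partial_r\phi_r$ and $r^2\Delta\phi_r$ are even, with integrals $1$, $0$ and $0$. Hence $\phi_r*g-g$ and the convolutions with the last two kernels are averages of $D_y^2g$ over $|y|\le r$, and \eqref{d2} applies. If $\beta>0$, the terms in which $\chi\ne1$ or $\chi$ is differentiated are bounded by $\|\varphi\|_{L^2(|x|\le3Mr)}\lesssim r^\delta$. \qed

\section{Proof of Lemma \ref{LW}}\label{S7}
We use the notation of Section \ref{S3}, and we may assume $\delta\le2$. Let $\Phi$ be smooth and concave on $[0,\infty)$, with $\Phi(t)=t$ for $t\le1$ and $\Phi$ constant for $t\ge2$. Then $g(t)=2\Phi(t/2)-\Phi(t)$ is non-negative, vanishes on $[0,1]$ and is constant on $[4,\infty)$. By telescoping,
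\[
V=\sum_{h\in2^{\mathbb Z}}hG_h,\qquad G_h=g(V/h).
\]
For a large constant $C_0$, define
\[
W_\tau=\sum_{\tau^2\le h\le\tau^{-C_0}}h\,J_{r_h}G_h,\qquad r_h^2=\tau(1+h).
\]
The sum has $O(|\log\tau|)$ terms, so it suffices to estimate each term and the two omitted tails.

The lower tail is $O(\min\{V,\tau^2\})$, so its $\Q$ is $O(\tau^2\|\varphi\|^2)$. The upper tail is at most $V1_{V>\tau^{-C_0}}$. Since $\varphi\in H^1$, Sobolev's inequality gives $\int V^{1+c}\rho_0<\infty$ for small $c$. So the upper tail also has $\Q=O(\tau^2)$ if $C_0$ is large.

\emph{Step 1: first-order bounds.} Write $r=r_h$ and
\[
\vartheta_h=|J_rG_h-G_h|+\sum_{j=1}^3r^j|\nabla^jJ_rG_h|.
\]
Then $\vartheta_h\lesssim1$ and
\begin{equation}\label{th}
\vartheta_h(x)\lesssim1_{|x|\ge Mr}\,r^{-d}\int_{|y|\le r}|D_yG_h(x)|\,dy+1_{|x|\le2Mr}\,G_h(x).
\end{equation}
If $\beta=0$, the first indicator and the last term are omitted.

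Put $\zeta(t)=t^{n/2}(1+t)^\gamma$ and $Z=\zeta(V)=|f|(1+|f|^\alpha)^\gamma$. By the chain rule,
\[
|x|^b\big(|\nabla Z|+\beta|x|^{-1}Z\big)\lesssim(1+V)^\gamma\big(|\nabla\varphi|+\beta|x|^{-1}|\varphi|\big)\in L^2.
\]
On $\{V\le1\}$ we used here that $|\varphi|\le|x|^b$ and $n>2$. We next claim that
\[
\zeta(h+V)\,G_h\lesssim Z,\qquad\zeta(h+V)\,|D_yG_h|\lesssim|D_yZ|.
\]
The first bound holds because $G_h=0$ when $V\le h$. If $V(x)\le8h$, the second holds because $G_h$ is a Lipschitz function of $Z$ with constant $O(1/\zeta(h))$. If $V(x)>8h$, then $D_yG_h(x)=0$ unless $V(x+y)\le4h$, and in that case $|D_yZ(x)|\gtrsim Z(x)$.

On $\{|x|\ge Mr\}$ the weight $\omega$ varies by a bounded factor over distances $r$. So \eqref{th} gives $\int\omega\,\zeta(h+V)^2\vartheta_h^2\lesssim r^2=\tau(1+h)$, and therefore
\begin{equation}\label{key}
\int\omega\,(h+V)^n(1+h+V)^{2\gamma-1}\vartheta_h^2\,dx\lesssim\tau.
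\end{equation}
As $2\gamma-1>1$, this implies $\Q((h+V)\vartheta_h)+\int h\vartheta_h^2\rho_0\lesssim\tau$. By the choice of $r_h$, and since $J_rG_h=0$ for $|x|\le r$ when $\beta>0$,
\[
\Lambda_1\lesssim\sum_h\vartheta_h,\qquad\Lambda_2\lesssim|\log\tau|\sum_hh\vartheta_h^2.
\]
This proves \eqref{W2}.

\emph{Step 2: the gain in \eqref{W1}.} We have
\[
\Q\big(h(J_rG_h-G_h)\big)\lesssim\int\omega\,(h+V)^nh\,|J_rG_h-G_h|^2.
\]
Let $\ep>0$ be small. If $h\le\tau^\ep$, the right side is $O(\tau^{1+\ep})$ by \eqref{key}. For any $h$, the region $\{h+V\ge\tau^{-\ep}\}$ contributes $O(\tau^{1+2\ep(\gamma-1)})$, again by \eqref{key}. It remains to show, for $\tau^\ep\le h\le\tau^{-\ep}$, that
\begin{equation}\label{sec}
\big\||x|^b(J_rG_h-G_h)\big\|\lesssim\tau^{-C\ep}r^{1+c},
\end{equation}
with $C$ and $c$ independent of $\ep$. Indeed, the remaining region then contributes $O(\tau^{1+c-C\ep})$, and we fix $\ep$ small.

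Write $G_h=\Gamma(f)$, where $\Gamma(z)=g(|z|^\alpha/h)$. This function is smooth, with $|\Gamma'|+|\Gamma''|\lesssim\tau^{-C\ep}$ and $|z||\Gamma'(z)|\lesssim1$. Fix $m\in(2,4]$ such that $H^{\delta-1}\subset L^m$, and let $3Mr\le R\le1$.

We have $|x|^b|\nabla G_h|\lesssim\tau^{-C\ep}|\nabla\varphi|+|x|^{b-1}$. By \eqref{th} and H\"older's inequality, the region $|x|\le R$ contributes to \eqref{sec} at most a constant times
\[
r\big(\tau^{-C\ep}R^{d/2-d/m}+R^{n/2-1}\big)+r^{n/2}.
\]
For $|x|>R$, the function $J_rG_h-G_h$ is an average of $\frac12D_y^2G_h$ over $|y|\le r$. There
\begin{align*}
|D_y^2G_h|&\lesssim\tau^{-C\ep}\big(|D_y^2f|+|D_yf|^{m/2}\big),\\
|x|^b|D_yf|&\lesssim|D_y\varphi|+rR^{-1}|\varphi(\cdot+y)|,\\
|x|^b|D_y^2f|&\lesssim|D_y^2\varphi|+rR^{-1}\big(|D_y\varphi|+|D_{-y}\varphi|\big)+r^2R^{-2}|\varphi|.
\end{align*}
Since $\|D_y^2\varphi\|\lesssim r^\delta$ and $\|D_y\varphi\|+\|D_y\varphi\|_{L^m}\lesssim r$, this region contributes $O(\tau^{-C\ep}R^{-C}(r^\delta+r^{m/2}))$. Taking $R$ to be a small power of $r$ proves \eqref{sec}. \qed

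\appendix
\section{An exterior Strichartz estimate}\label{App}
We prove Lemma \ref{Lext} by splitting into outgoing and incoming waves; compare \cite{BT}. Put $m=2+\alpha$. The set $\{|y|>8R\}$ is covered by the half-spaces $\{\pm y_i>4R\}$, so it suffices to treat $\{y_1>4R\}$.

Let $H\in C_c^\infty((1,K)\times\{y_1>4R\})$ with $\|H\|_{L^{m'}_{\sigma,y}}=1$. Write $1=\pi_++\pi_-$ with $\pi_\pm(\xi_1)$ smooth and supported in $\{\pm\xi_1\ge-1\}$. Set
\[
\Psi(\sigma)=-i\int_1^\sigma e^{i(\sigma-\sigma')\Delta}\pi_+(D_1)H(\sigma')\,d\sigma'+i\int_\sigma^Ke^{i(\sigma-\sigma')\Delta}\pi_-(D_1)H(\sigma')\,d\sigma',
\]
where $D_1=-i\partial_1$. Then $(i\partial_\sigma+\Delta)\Psi=H$. The operators $\pi_\pm(D_1)$ are bounded on $L^{m'}$, and $m\le2+4/d$. So the Strichartz estimates bound $\Psi$ in $L^\infty L^2\cap L^{2/(1-\beta)}L^{2/(1-\alpha)}$.

Let $\eta=\eta(y_1/R)$ be smooth, equal to $0$ for $y_1\le3R/2$ and to $1$ for $y_1\ge2R$. Then $(i\partial_\sigma+\Delta)(\eta\Psi)=H+[\Delta,\eta]\Psi$. Pairing the equation for $z$ with $\eta\Psi$ and using duality, we obtain the lemma once we know that $\|[\Delta,\eta]\Psi\|_{L^1L^2}\lesssim_K1$.

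To prove this, consider the one-dimensional kernels
\[
k_\pm(t,X)=\frac1{2\pi}\int e^{iX\xi-it\xi^2}\pi_\pm(\xi)\,d\xi,\qquad0\le\pm t\le K,\quad X\le-2R.
\]
On the support of $\pi_\pm$ we have $|X-2t\xi|\gtrsim|X|+|t\xi|$. Each integration by parts therefore gains a factor $O_K(|X|^{-1}(1+|\xi|)^{-1})$, and $|k_\pm|+|\partial_Xk_\pm|\lesssim_K|X|^{-2}$.

Now apply the dual Strichartz estimate in the remaining $d-1$ variables $y'$, or H\"older's inequality in time if $d=1$. For $y_1\le2R$ this gives
\[
\sum_{j=0,1}\|\partial_1^j\Psi(\sigma,y_1,\cdot)\|_{L^2_{y'}}\lesssim_K\int_{4R}^\infty\frac{\|H(\cdot,\tilde y_1,\cdot)\|_{L^{m'}_{\sigma,y'}}}{|y_1-\tilde y_1|^2}\,d\tilde y_1\lesssim R^{-1}.
\]
Integrating over $R\le y_1\le2R$ gives the required bound. \qed

\end{document}
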